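# The Hao–Ng isomorphism for quantum group coactions on correspondences and product systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that the Cuntz–Pimsner construction commutes with reduced crossed products by Hopf C\*-algebra coactions under two hypotheses: weak invariance of Katsura's ideal, and covariance of a canonical representation. We remove both hypotheses for every injective coaction, and prove the theorem for all product systems over submonoids of groups. For non-injective coactions of locally compact quantum groups we identify the Cuntz–Pimsner algebra of the crossed product, determine exactly when the isomorphism holds, and show that it can fail.

## 1. Introduction

Brackets $[\,\cdot\,]$ denote closed linear spans, and tensor products are spatial. Fix a well-behaved multiplicative unitary $V$ on $H\otimes H$, as in [Kim]. Thus

$$S=[(\omega\otimes\mathrm{id})(V):\omega\in B(H)_*],\qquad \widehat S=[(\mathrm{id}\otimes\omega)(V):\omega\in B(H)_*]$$

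are nondegenerate C\*-algebras on $H$, and $S$ is a Hopf C\*-algebra with $\Delta(s)=V(s\otimes1)V^*$. Every locally compact quantum group gives such a $V$. Put $\mathbb K=K(H)$.

### Previous results

Let $(\sigma,\delta)$ be a coaction of $S$ on a nondegenerate C\*-correspondence $(X,A)$, with left action $\varphi$ and Katsura ideal $J_X$. The main theorem of Kim [Kim, Theorem 5.10] gives a coaction $\zeta$ on $\mathcal O_X$ and an isomorphism

$$\mathcal O_{X\rtimes_\sigma\widehat S}\cong\mathcal O_X\rtimes_\zeta\widehat S \tag{1.1}$$

under two hypotheses:

* **(K1)** $\delta(J_X)(1\otimes S)\subseteq J_X\otimes S$.
* **(K2)** The canonical representation of $X\rtimes_\sigma\widehat S$ in $\mathcal O_X\rtimes_\zeta\widehat S$ is covariant.

For actions of *groups*, (1.1) is now known unconditionally. Hao and Ng [HN] proved it for amenable groups. Dor-On and Thompson [DT1] proved it for all locally compact groups and nondegenerate correspondences, and Mukohara and Suzuki [MS, Theorem 6.1] for all correspondences. Paraskevas [Pa, Theorem B] extended it to arbitrary product systems over submonoids of groups. The analogue for full crossed products is false [DT2, MS].

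Group coactions were studied under (K1) in [KQR]. Brix, Bruce and Dor-On [BBD] proved that normal coactions of discrete groups extend to C\*-envelopes, which provides $\zeta$ in that case. For general quantum groups, Kim's conditional theorem is, to my knowledge, the best previous result.

### New results

Let $X=(X_p)_{p\in P}$ be a product system over a submonoid $P$ of a discrete group, with coefficient algebra $A=X_e$ and left actions $\varphi_p$. Let $\mathcal O(X)$ be Sehnem's reduced strong covariance algebra, with canonical maps $k_p:X_p\to\mathcal O(X)$. For a single correspondence, $\mathcal O(X)$ is Katsura's algebra $\mathcal O_X$. Definitions are recalled in Sections 2–4.

A coaction $\sigma=(\sigma_p)$ of $S$ on $X$, with $\delta=\sigma_e$, has the **Hao–Ng property** if:

1. there is a coaction $\zeta$ of $S$ on $\mathcal O(X)$ with $\zeta(k_p(x))=(k_p\otimes\mathrm{id})(\sigma_p(x))$;
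2. there is an isomorphism $\mathcal O(X\rtimes_\sigma\widehat S)\to\mathcal O(X)\rtimes_\zeta\widehat S$ with
$$k_p\big(\sigma_p(x)(1\otimes d)\big)\longmapsto\zeta(k_p(x))(1\otimes d)\qquad(x\in X_p,\ d\in\widehat S).$$

**Theorem A.** *If $\delta$ is injective, then $\sigma$ has the Hao–Ng property and $\zeta$ is injective. More generally, $\sigma$ has the Hao–Ng property whenever*

$$\ker\delta\cap\ker\varphi_p=0\quad\text{for all }p\in P. \tag{H}$$

*For a single correspondence it suffices that $\ker\delta\cap\ker\varphi=0$.*

No regularity, amenability or exactness is assumed of $V$. No nondegeneracy or compact alignment is assumed of $X$.

If $S$ has a bounded counit, every coaction is injective, so Theorem A has no hypothesis at all. This covers all co-amenable locally compact quantum groups, including all discrete quantum groups. The case $S=C_0(G)$ recovers the reduced Hao–Ng theorems of [DT1, MS, Pa].

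For an arbitrary coaction, the *reduction* $X^\sigma=([\sigma_p(X_p)])_{p\in P}$ is a product system with coefficient algebra $\delta(A)\cong A/\ker\delta$. It carries a canonical injective coaction.

**Theorem B.** *Let $V$ be the right regular representation of a locally compact quantum group, and let $\sigma$ be any coaction of $S$ on $X$. Then*

$$\mathcal O(X\rtimes_\sigma\widehat S)\cong\mathcal O(X^\sigma)\rtimes\widehat S.$$

*Moreover, $\sigma$ has the Hao–Ng property if and only if the representation $(k_p\otimes\mathrm{id})_p$ of $X^\sigma$ extends to a $*$-homomorphism on $\mathcal O(X^\sigma)$. For a single correspondence, this holds if and only if*

$$J_{X^\sigma}\,(\ker\varphi\otimes1)=0.$$

Section 7 gives an injective coaction that violates (K1). It also shows that each part of the Hao–Ng property can fail without (H).

### Method

Two facts that are automatic for groups need proof or replacement for quantum groups. First, a coaction does not obviously pass to the quotient $\mathcal O(X)$ of the Fock algebra. Second, for $I=\ker\varphi_p$ the equality $[\delta(I)(1\otimes\mathbb K)]=I\otimes\mathbb K$ can fail. Lemma 4.2 shows that, under (H), anything annihilating $\delta(I)$ still annihilates $I\otimes\mathbb K$. Theorem 3.1 shows that this is enough, and it produces both $\zeta$ and the isomorphism.

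Working inside the multipliers of $X\otimes\mathbb K$ is Kim's idea. Comparing Sehnem's modules for $X$ and for its crossed product is the strategy of Paraskevas in the group case.

## 2. Product systems

Let $P$ be a submonoid of a discrete group $\Gamma$. A *product system* in $B(L)$ is a family of closed subspaces $X_p\subseteq B(L)$, $p\in P$, such that $A=X_e$ is a C\*-algebra and

$$X_pX_q\subseteq X_{pq},\qquad X_p^*X_{pq}\subseteq X_q .$$

Each $X_p$ is a correspondence over $A$, with $\langle x,y\rangle=x^*y$ and $\varphi_p(a)x=ax$. Abstract product systems take this form in their Fock representation. A single correspondence $X_1$, injectively represented, gives the system $X_0=A$, $X_n=[X_1^n]$ over $\mathbb N\subset\mathbb Z$.

A *representation* of $X$ is a family of linear maps $t_p$ from $X_p$ into a C\*-algebra such that $t_e$ is a $*$-homomorphism and

$$t_p(x)t_q(y)=t_{pq}(xy),\qquad t_p(x)^*t_{pq}(z)=t_q(x^*z).$$

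The maps $t_p$ are completely contractive. They are completely isometric if $t_e$ is injective.

### The Fock algebra

Let $\mathcal F=\bigoplus_{r\in P}\mathcal F_r$, where $\mathcal F_r=[X_rL]$, and let $Q_r$ be the projection onto $\mathcal F_r$. For $x\in X_p$, let $\lambda_p(x)$ map each $\mathcal F_r$ to $\mathcal F_{pr}$ by the operator $x$. Its adjoint maps $\mathcal F_{pr}$ to $\mathcal F_r$ by $x^*$, and vanishes on $\mathcal F_s$ for $s\notin pP$.

The representation $\lambda$ generates the *Fock algebra* $\mathcal T(X)$. Since $\mathcal F=(\bigoplus_rX_r)\otimes_AL$, this is a faithful copy of the usual Fock algebra in $\mathcal L(\bigoplus_rX_r)$.

A *word* is a product of letters $\lambda_p(x)$, of degree $p$, and $\lambda_p(x)^*$, of degree $p^{-1}$. A word of degree $g$ maps $\mathcal F_r$ into $\mathcal F_{gr}$, and vanishes on $\mathcal F_r$ if $gr\notin P$. Hence $E(c)=\sum_rQ_rcQ_r$ is a faithful conditional expectation onto the closed span $\mathcal T(X)_e$ of the words of degree $e$. The algebra $\mathcal T(X)_e$ acts by adjointable operators on each $X_r$, and we write this action as $b\cdot y$.

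### The covariance algebra

For $U\subseteq P$ define the ideal

$$I_U(X)=\{a\in A: aX_u=0\text{ for all }u\in U\}.$$

In particular $I_\emptyset(X)=A$. For $r\in P$ and finite $F\subseteq\Gamma$ put

$$U(r,F)=\{u\in P:\ r\notin gP\text{ and }ru\in gP\text{ for some }g\in F\},\qquad I_{r,F}=I_{U(r,F)}(X).$$

These are the ideals $I_{r^{-1}(r\vee F)}$ of [Se]. For $b\in\mathcal T(X)_e$ put

$$\|b\|_F=\sup_{r\in P}\big\|\,b|_{[X_rI_{r,F}]}\big\|,\qquad \|b\|_\infty=\inf_F\|b\|_F .$$

The $\|\cdot\|_F$ form a decreasing net of C\*-seminorms, so $\|\cdot\|_\infty$ is a C\*-seminorm. In the definition of $\|b\|_F$ one may replace the module $[X_rI_{r,F}]$ by the Hilbert space $[X_rI_{r,F}L]\subseteq\mathcal F_r$, because the two representations of $\mathcal T(X)_e$ have the same kernel.

The next lemma is essentially due to Sehnem [Se]. We include a proof that covers degenerate systems.

**Lemma 2.1.**

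(a) *$\|\lambda_e(a)\|_\infty=\|a\|$ for all $a\in A$.*

(b) *If a $*$-homomorphism $\theta$ on $\mathcal T(X)$ is injective on $\lambda_e(A)$, then $\|b\|_\infty\le\|\theta(b)\|$ for all $b\in\mathcal T(X)_e$.*

(c) *The set $\mathcal I(X)=\{c\in\mathcal T(X):\|E(c^*c)\|_\infty=0\}$ is a closed ideal, and $E$ induces a faithful conditional expectation $\bar E$ on $\mathcal T(X)/\mathcal I(X)$.*

*Proof.* (a) Fix $F$ and $a\neq0$. Among the $r$ with $aX_r\ne0$, which include $e$, choose one maximizing $\#\{g\in F:r\in gP\}$. For $u\in U(r,F)$ this number is strictly larger at $ru$, so $aX_rX_u\subseteq aX_{ru}=0$.

Choose $y\in X_r$ with $z=ay\neq0$. Then $z^*z\in I_{r,F}$ and $a(yz^*z)=zz^*z\neq0$. So $\|\cdot\|_F$ is a C\*-norm on $A$, and therefore equals the given norm.

(b) Let $w=v_n\cdots v_1$ be a word of degree $e$, and let $h_j$ be the degree of $v_j\cdots v_1$. Suppose $F$ contains every $h_j^{-1}$. We claim that

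$$w\,\lambda_r(z)=\lambda_r(w\cdot z)\qquad(r\in P,\ z\in[X_rI_{r,F}]). \tag{2.1}$$

If $h_jr\in P$ for every $j$, this follows by applying the representation identities one letter at a time.

Otherwise $r\notin gP$ for some $g=h_j^{-1}$. The word $w$ vanishes on every $\mathcal F_s$ with $s\notin gP$, so the right side is zero. Consider the left side on $\mathcal F_u$. If $ru\notin gP$, then $w$ vanishes on $\mathcal F_{ru}$. If $ru\in gP$, then $u\in U(r,F)$, so $\lambda_r(z)$ vanishes on $\mathcal F_u$. This proves (2.1).

If $b$ is a finite sum of words of degree $e$, then (2.1) holds for $b$ when $F$ is large. Since $\theta\circ\lambda_r$ is isometric,

$$\|b\cdot z\|=\|\theta(b)\theta(\lambda_r(z))\|\le\|\theta(b)\|\,\|z\|.$$

Thus $\|b\|_\infty\le\|\theta(b)\|$. The general case follows by continuity.

(c) The inequalities $(c+d)^*(c+d)\le2c^*c+2d^*d$ and $c^*d^*dc\le\|d\|^2c^*c$ show that $\mathcal I(X)$ is a closed left ideal.

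Let $w$ be a word of degree $h$. If $hr\in P$, then $U(hr,hF)=U(r,F)$, so $w$ maps $[X_rI_{r,F}]$ into $[X_{hr}I_{hr,hF}]$. If $hr\notin P$, then $w$ vanishes on $X_r$. Hence $\|w^*bw\|_F\le\|w\|^2\|b\|_{hF}$ for $b\in\mathcal T(X)_e$. Since $E(w^*cw)=w^*E(c)w$, the set $\mathcal I(X)$ is also a right ideal.

Finally, $E(c)^*E(c)\le E(c^*c)$ gives $E(\mathcal I(X))\subseteq\mathcal I(X)$. The induced expectation is faithful by the definition of $\mathcal I(X)$. ∎

Define $\mathcal O(X)=\mathcal T(X)/\mathcal I(X)$, with quotient map $q$, and put $k_p=q\circ\lambda_p$. By (a), $k_e$ is injective. For $b\in\mathcal T(X)_e$ we have $q(b)=0$ if and only if $\|b\|_\infty=0$. Since $\bar E$ is faithful, $\mathcal O(X)$ is the reduced C\*-algebra of Sehnem's strong covariance bundle, denoted $A\times_{X,\lambda}P$ in [Pa].

For a single correspondence, $\mathcal O(X)=\mathcal O_X$. Indeed, for $a\in J_X$ the element

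$$\lambda_0(a)-\lambda^{(1)}(\varphi(a))=\lambda_0(a)Q_0$$

has seminorm $\|\cdot\|_{\{1\}}$ equal to zero, because $I_{0,\{1\}}=\ker\varphi$. So $k$ is an injective covariant representation. The gauge action preserves $\mathcal I(X)$. By the gauge-invariant uniqueness theorem [Ka, Theorem 6.4], an injective covariant representation admitting a gauge action generates a copy of $\mathcal O_X$.

## 3. A transfer theorem

Fix an orthonormal basis of $H$. For an operator $m$ on $L\otimes H$, write $m^{ij}\in B(L)$ for its matrix entries. For a closed subspace $Z\subseteq B(L)$ let

$$\mathsf M(Z)=\{m\in B(L\otimes H):\ m(1\otimes\mathbb K)\cup(1\otimes\mathbb K)m\subseteq Z\otimes\mathbb K\}.$$

Equivalently, $\mathsf M(Z)$ consists of the bounded matrices over $Z$ in which each row and each column is the norm limit of its finite truncations. The following facts are immediate from these two descriptions.

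* $\mathsf M(Z)$ is a closed $(1\otimes B(H))$-bimodule, and $\mathsf M(Z)^*=\mathsf M(Z^*)$.
* $\mathsf M(Z)\mathsf M(Z')\subseteq\mathsf M([ZZ'])$, and the sums defining the entries of a product converge in norm.
* A complete contraction $\theta:Z\to Z'$, applied entrywise, gives a contractive bimodule map $\theta\otimes\mathrm{id}:\mathsf M(Z)\to\mathsf M(Z')$. This map commutes with slices by $\omega\in B(H)_*$, and it is injective if $\theta$ is.
* If $B$ is a C\*-algebra, then $\mathsf M(B)$ is a C\*-subalgebra of $M(B\otimes\mathbb K)$. Entrywise application preserves $*$-homomorphisms, and it preserves representations of product systems.

**Theorem 3.1.** *Let $X$ be a product system in $B(L)$, and let $Y$ be a product system in $B(L\otimes H)$ with $Y_p\subseteq\mathsf M(X_p)$. Assume:*

* **(T1)** *$[Y_r(1\otimes\mathbb K)]=X_r\otimes\mathbb K$ for all $r\in P$.*
* **(T2)** *If $U\subseteq P$, $m\in Y_e$ and $mI_U(Y)=0$, then $m(I_U(X)\otimes1)=0$.*

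*Then there is an injective $*$-homomorphism $\mathcal O(Y)\to\mathsf M(\mathcal O(X))$ sending $k_p(y)$ to $(k_p\otimes\mathrm{id})(y)$.*

*Proof.* By (T1), $[Y_r(L\otimes H)]=[X_rL]\otimes H$. So the Fock space of $Y$ is $\mathcal F\otimes H$, and the creation operator of $y\in Y_p$ is $(\lambda_p\otimes\mathrm{id})(y)$. Hence $\mathcal T(Y)\subseteq\mathsf M(\mathcal T(X))$, and the expectation $E^Y$ of $\mathcal T(Y)$ is the restriction of $E\otimes\mathrm{id}$. In particular, elements of $\mathcal T(Y)_e$ have entries in $\mathcal T(X)_e$.

We claim that

$$\|b^{ij}\|_F\le\|b\|_F\qquad(b\in\mathcal T(Y)_e). \tag{3.1}$$

Fix $r$, and put $I=I_{U(r,F)}(X)$ and $I'=I_{U(r,F)}(Y)$. The subspace $R=[X_rIL]\otimes H$ of $\mathcal F_r\otimes H$ is invariant under $\mathcal T(Y)_e$. By (T1),

$$R=[Y_r(I\otimes1)(L\otimes H)].$$

Suppose $b$ vanishes on $[Y_rI']$. Let $y\in Y_r$ and put $z=b\cdot y$. Then $z^*zI'=0$, so (T2) gives $z^*z(I\otimes1)=0$, and hence $z(I\otimes1)=0$. Thus $b$ vanishes on $R$.

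So the $*$-representation of $\mathcal T(Y)_e$ on $R$ factors through its representation on $[Y_rI']$. It follows that $\|b|_R\|\le\|b\|_F$ for every $b\in\mathcal T(Y)_e$. Taking matrix entries and then the supremum over $r$ proves (3.1).

Let $\theta$ be the restriction of $q\otimes\mathrm{id}$ to $\mathcal T(Y)$. For $b\in\mathcal T(Y)_e$ we have

$$\|b\|_\infty=0\iff\theta(b)=0. \tag{3.2}$$

The forward implication follows from (3.1). The reverse implication is Lemma 2.1(b), which applies because $k_e\otimes\mathrm{id}$ is injective.

The map $\bar E\otimes\mathrm{id}$ is faithful, since a positive matrix with zero diagonal is zero. For $c\in\mathcal T(Y)$,

$$\theta(E^Y(c^*c))=(\bar E\otimes\mathrm{id})\big(\theta(c)^*\theta(c)\big).$$

Together with (3.2), this gives $\ker\theta=\mathcal I(Y)$. ∎

## 4. Coactions

A *coaction* of $S$ on $X\subseteq B(L)$ is a representation $\sigma=(\sigma_p)$ of $X$ in $B(L\otimes H)$ such that, for all $p\in P$ and $x\in X_p$:

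* **(C1)** $[\sigma_p(X_p)(1\otimes S)]=X_p\otimes S=[(1\otimes S)\sigma_p(X_p)]$.
* **(C2)** $(\sigma_p\otimes\mathrm{id})(\sigma_p(x))=V_{23}(\sigma_p(x)\otimes1)V_{23}^*$.

Since $[S\mathbb K]=\mathbb K$, condition (C1) gives

$$[\sigma_p(X_p)(1\otimes\mathbb K)]=X_p\otimes\mathbb K=[(1\otimes\mathbb K)\sigma_p(X_p)]. \tag{4.1}$$

Thus $\sigma_p(X_p)\subseteq\mathsf M(X_p)$, so (C2) makes sense. We write $\delta=\sigma_e$.

For $P=\{e\}$ this is the usual notion of a continuous coaction on a C\*-algebra, with reduced crossed product $A\rtimes_\delta\widehat S=[\delta(A)(1\otimes\widehat S)]$.

For a correspondence, (C1) and (C2) are the coaction nondegeneracy and coaction identity of [Kim, Definition 3.1 and Remarks 3.2], written in a faithful representation. They pass to the higher fibres through $\sigma_n(x_1\cdots x_n)=\sigma_1(x_1)\cdots\sigma_1(x_n)$.

An action $\alpha$ of a locally compact group $G$ is the case $(V\xi)(g,h)=\xi(hg,h)$ on $L^2(G\times G)$, with $\sigma_p(x)$ the function $g\mapsto\alpha_{g^{-1}}(x)$.

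The next lemma is the standard argument of Baaj and Skandalis [BS, Lemma 7.2].

**Lemma 4.1.** $[\sigma_p(X_p)(1\otimes\widehat S)]=[(1\otimes\widehat S)\sigma_p(X_p)]$.

*Proof.* The entries $V^{ij}$ span a dense subspace of $\widehat S$, and so do their adjoints. Multiply (C2) by $V_{23}$ on the right, or by $V_{23}^*$ on the left, and take entries in the last leg. This gives

$$(1\otimes V^{ij})\,\sigma_p(x)=\sum_l\sigma_p\big(\sigma_p(x)^{il}\big)(1\otimes V^{lj}), \tag{4.2}$$

$$\sigma_p(x)\,(1\otimes V^{ji})^*=\sum_l(1\otimes V^{li})^*\,\sigma_p\big(\sigma_p(x)^{lj}\big).$$

Both sums converge in norm, because the rows and columns of $\sigma_p(x)$ converge in norm and $V$ is bounded. The two formulas give the two inclusions. ∎

Consequently the spaces $(X\rtimes_\sigma\widehat S)_p=[\sigma_p(X_p)(1\otimes\widehat S)]$ form a product system with coefficient algebra $A\rtimes_\delta\widehat S$. For a correspondence, it is the system generated by Kim's crossed product correspondence.

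The following lemma is the key step. Its proof is related to the fact that a subinvariant projection for a quantum group action is invariant; see [BCV, Lemma 4.2].

**Lemma 4.2 (annihilator lemma).** *Let $\sigma$ be any coaction, let $U\subseteq P$, and put $I=I_U(X)$. If $m\in\mathsf M(A)$ and $m\,\delta(I)=0$, then*

$$m^{ij}I\subseteq I\cap\ker\delta\qquad\text{for all }i,j.$$

*Proof.* Let $a\in I$ and $u\in U$. Then $\delta(a)\sigma_u(X_u)=0$, so $\delta(a)(X_u\otimes\mathbb K)=0$ by (4.1). Hence every entry of $\delta(a)$ lies in $I$.

Put $R=[\delta(I)(L\otimes H)]$. Formula (4.2), with $p=e$ and $x=a\in I$, now shows that $R$ is invariant under $1\otimes\widehat S$. Since $\widehat S$ is self-adjoint, the projection onto $R$ commutes with every $1\otimes V^{ij}$. Therefore

$$V_{23}(R\otimes H)=R\otimes H .$$

Apply $\delta\otimes\mathrm{id}$ to the equation $m\delta(a)=0$ and use (C2). This gives

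$$(\delta\otimes\mathrm{id})(m)\,V_{23}\,(\delta(a)\otimes1)=0\qquad(a\in I).$$

So $(\delta\otimes\mathrm{id})(m)$ vanishes on $V_{23}(R\otimes H)=R\otimes H$. Its entries $\delta(m^{ij})$ therefore vanish on $R$, which means that $\delta(m^{ij}a)=0$ for all $a\in I$. Finally, $m^{ij}a\in I$ because $I$ is an ideal. ∎

**Lemma 4.3.** *For every coaction there is a surjective $*$-homomorphism $\pi:\mathcal O(X)\to\mathcal O(X^\sigma)$ with $\pi(k_p(x))=k_p(\sigma_p(x))$. It is an isomorphism if $\delta$ is injective.*

*Proof.* If $\delta$ is injective, then $\sigma:X\to X^\sigma$ is an isomorphism of product systems, and the claim is clear.

In general, the Fock space of $X^\sigma$ is $(\bigoplus_rX_r)\otimes_\delta(L\otimes H)$. So $c\mapsto c\otimes1$ is a surjection $\pi_0:\mathcal T(X)\to\mathcal T(X^\sigma)$. It sends $\lambda_p(x)$ to $\lambda_p(\sigma_p(x))$ and intertwines the expectations. It also satisfies $\pi_0(b)\cdot\sigma_r(y)=\sigma_r(b\cdot y)$ for $b\in\mathcal T(X)_e$ and $y\in X_r$. It suffices to prove $\|\pi_0(b)\|_F\le\|b\|_F$.

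Fix $r$, and put $U=U(r,F)$, $I=I_U(X)$ and $I'=I_U(X^\sigma)$. As in Theorem 3.1, it is enough to show that if $b$ vanishes on $[X_rI]$, then $\pi_0(b)$ vanishes on $[X_r^\sigma I']$.

For such a $b$, let $y\in X_r$, $z=b\cdot y$ and $m=\delta(z^*z)$. Then $m\delta(I)=0$, so $m^{ij}I\subseteq\ker\delta$ by Lemma 4.2.

Let $n\in I'$. By (4.1), $n(X_u\otimes\mathbb K)=0$ for $u\in U$, so the entries of $n$ lie in $I$. Hence $(\delta\otimes\mathrm{id})(mn)=0$. Now $mn\in\delta(A)$, and $\delta\otimes\mathrm{id}$ is injective on $\delta(A)$ by (C2). Thus $mn=0$, and so

$$\pi_0(b)\cdot(\sigma_r(y)n)=\sigma_r(z)n=0 .\qquad∎$$

**Lemma 4.4.** *Any $*$-homomorphism $\zeta:\mathcal O(X)\to\mathsf M(\mathcal O(X))$ satisfying $\zeta\circ k_p=(k_p\otimes\mathrm{id})\circ\sigma_p$ for all $p$ is a coaction.*

*Proof.* Apply $k_p\otimes\mathrm{id}$ to (C1), and take adjoints. This gives $[\zeta(Z)(1\otimes S)]=Z\otimes S$ for $Z=k_p(X_p)$ and for $Z=k_p(X_p)^*$. The property passes to products, since

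$$[\zeta(Z_1Z_2)(1\otimes S)]=[\zeta(Z_1)(1\otimes S)(Z_2\otimes1)]=[Z_1Z_2]\otimes S .$$

Hence (C1) holds for $\zeta$.

For $\omega,\omega'\in B(H)_*$ put $\sigma_p^\omega=(\mathrm{id}\otimes\omega)\circ\sigma_p$ and $(\omega*\omega')(T)=(\omega\otimes\omega')(V(T\otimes1)V^*)$. Condition (C2) is equivalent to $\sigma_p^\omega\sigma_p^{\omega'}=\sigma_p^{\omega*\omega'}$ for all $\omega,\omega'$. Since $\zeta^\omega k_p=k_p\sigma_p^\omega$, condition (C2) holds for $\zeta$ on the generators. Both sides of (C2) are $*$-homomorphisms, so it holds on all of $\mathcal O(X)$. ∎

## 5. Proof of Theorem A

Assume (H). Let $D$ be either $\mathbb C1$ or $\widehat S$, and put

$$Y_p=[\sigma_p(X_p)(1\otimes D)]=[(1\otimes D)\sigma_p(X_p)]\subseteq\mathsf M(X_p).$$

So $Y$ is $X^\sigma$ in the first case and $X\rtimes_\sigma\widehat S$ in the second.

**Step 1: Theorem 3.1 applies.** Condition (T1) follows from (4.1) and $[D\mathbb K]=\mathbb K$.

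For (T2), let $m\in Y_e$ satisfy $mI_U(Y)=0$. If $U=\emptyset$, then $mY_e=0$, so $m=0$. Suppose $U\ne\emptyset$, and put $I=I_U(X)$. For $u\in U$,

$$\delta(I)(1\otimes D)Y_u\subseteq[\delta(I)\sigma_u(X_u)(1\otimes D)]=0 .$$

Thus $\delta(I)(1\otimes D)\subseteq I_U(Y)$. Since $D$ is nondegenerate, $m\delta(I)=0$. By (H), $I\cap\ker\delta=0$. So Lemma 4.2 gives $m(I\otimes1)=0$.

We obtain injective $*$-homomorphisms

$$\Theta_D:\mathcal O(Y)\to\mathsf M(\mathcal O(X)),\qquad k_p(y)\mapsto(k_p\otimes\mathrm{id})(y).$$

**Step 2: the induced coaction.** Put $\zeta=\Theta_{\mathbb C1}\circ\pi$, with $\pi$ from Lemma 4.3. Then $\zeta\circ k_p=(k_p\otimes\mathrm{id})\circ\sigma_p$, so $\zeta$ is a coaction by Lemma 4.4. If $\delta$ is injective, then so are $\pi$ and $\zeta$.

**Step 3: the isomorphism.** The injective map $\Theta_{\widehat S}$ sends $k_p(\sigma_p(x)(1\otimes d))$ to $\zeta(k_p(x))(1\otimes d)$. By Lemma 4.1, its range is generated by the spaces

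$$[\zeta(Z)(1\otimes\widehat S)]=[(1\otimes\widehat S)\zeta(Z)],\qquad Z=k_p(X_p)\ \text{ or }\ Z=k_p(X_p)^*.$$

The closed span of a product of the spaces belonging to $Z_1,\dots,Z_n$ is $[\zeta(Z_1\cdots Z_n)(1\otimes\widehat S)]$. So the range of $\Theta_{\widehat S}$ is

$$[\zeta(\mathcal O(X))(1\otimes\widehat S)]=\mathcal O(X)\rtimes_\zeta\widehat S.$$

**Step 4: single correspondences.** We check by induction on $n$ that $\ker\delta\cap\ker\varphi_1=0$ implies (H). Let $n\ge2$, $a\in\ker\delta\cap\ker\varphi_n$ and $x\in X_1$. Then $(ax)^*(ax)\in\ker\delta\cap\ker\varphi_{n-1}=0$. Hence $a\in\ker\delta\cap\ker\varphi_1=0$. ∎

## 6. Proof of Theorem B

Let $(M,\Delta)$ be a locally compact quantum group with dual $\widehat M$. Its right and left regular representations $V\in\widehat M'\,\bar\otimes\,M$ and $W\in M\,\bar\otimes\,\widehat M$ satisfy

$$\Delta(s)=V(s\otimes1)V^*=W^*(1\otimes s)W\qquad(s\in M);$$

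see [KV]. Since $\widehat S\subseteq\widehat M'$, the unitary $W$ commutes with $1\otimes\widehat S$. By (C1), $\sigma_p(X_p)\subseteq B(L)\,\bar\otimes\,M$. So (C2) gives

$$(\sigma_p\otimes\mathrm{id})(m)=W_{23}^*\,m_{13}\,W_{23}\qquad\big(m\in(X\rtimes_\sigma\widehat S)_p\big). \tag{6.1}$$

**The isomorphism.** For $y\in X_p^\sigma$ put $\sigma'_p(y)=V_{23}(y\otimes1)V_{23}^*$. Then $\sigma'_p\circ\sigma_p=(\sigma_p\otimes\mathrm{id})\circ\sigma_p$. This defines an injective coaction on $X^\sigma$: (C1) follows by applying $\sigma_p\otimes\mathrm{id}$ to (C1) for $\sigma$, and (C2) follows from the pentagon equation.

By (6.1), the maps $\sigma_p\otimes\mathrm{id}$ are isometric on the fibres of $X\rtimes_\sigma\widehat S$. They send $\sigma_p(x)(1\otimes d)$ to $\sigma_p'(\sigma_p(x))(1\otimes d)$. So they form an isomorphism of product systems $X\rtimes_\sigma\widehat S\to X^\sigma\rtimes_{\sigma'}\widehat S$.

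Theorem A, applied to $\sigma'$, now gives a coaction $\zeta'$ on $\mathcal O(X^\sigma)$ and an isomorphism

$$\Phi:\mathcal O(X\rtimes_\sigma\widehat S)\to\mathcal O(X^\sigma)\rtimes_{\zeta'}\widehat S,\qquad k_p\big(\sigma_p(x)(1\otimes d)\big)\mapsto\zeta'\big(\pi(k_p(x))\big)(1\otimes d).$$

**The criterion.** Whenever the induced coaction $\zeta$ exists, a check on generators gives $(\pi\otimes\mathrm{id})\circ\zeta=\zeta'\circ\pi$. So $\pi\otimes\mathrm{id}$ restricts to a surjection

$$\Pi:\mathcal O(X)\rtimes_\zeta\widehat S\to\mathcal O(X^\sigma)\rtimes_{\zeta'}\widehat S,\qquad\zeta(c)(1\otimes d)\mapsto\zeta'(\pi(c))(1\otimes d).$$

Suppose $\sigma$ has the Hao–Ng property, with isomorphism $\Psi$. Then $\Pi\circ\Psi=\Phi$, so $\Pi$ is injective. If $\pi(c)=0$, it follows that $\zeta(c)(1\otimes\widehat S)=0$, and so $\zeta(c)=0$. Hence $\zeta=\iota\circ\pi$ for a $*$-homomorphism $\iota:\mathcal O(X^\sigma)\to\mathsf M(\mathcal O(X))$. This $\iota$ extends the representation $(k_p\otimes\mathrm{id})_p$ of $X^\sigma$.

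Conversely, suppose such an $\iota$ exists. Then $\zeta=\iota\circ\pi$ is the induced coaction, by Lemma 4.4. Formula (6.1), applied to $\zeta$, shows that $\zeta\otimes\mathrm{id}=(\iota\otimes\mathrm{id})\circ(\pi\otimes\mathrm{id})$ is injective on $\mathcal O(X)\rtimes_\zeta\widehat S$. So $\Pi$ is injective, and $\Pi^{-1}\circ\Phi$ is the required isomorphism.

**Single correspondences.** Here we argue as in [Kim, Theorem 5.7]. Put $Y=X^\sigma$. The map $\iota$ exists if and only if the representation $t=k\otimes\mathrm{id}$ of the correspondence $Y_1$ is covariant. Identify

$$K(X_1)=[X_1X_1^*],\qquad K(Y_1)=[Y_1Y_1^*]\subseteq\mathsf M(K(X_1)).$$

Under these identifications $t^{(1)}=k^{(1)}\otimes\mathrm{id}$.

Let $m\in J_Y$, and let $T\in K(Y_1)$ be its left action. Then $(m-T)Y_1=0$. By (4.1), $\varphi(m^{ij})=T^{ij}\in K(X_1)$ for all $i,j$. So covariance at $m$ means that

$$k_0(m^{ij})=k^{(1)}(\varphi(m^{ij}))\qquad\text{for all }i,j. \tag{6.2}$$

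If $m(\ker\varphi\otimes1)=0$, then every $m^{ij}$ lies in $J_X$, so (6.2) holds. Conversely, multiply (6.2) on the right by $k_0(a)$ with $a\in\ker\varphi$. This gives $k_0(m^{ij}a)=0$, so $m^{ij}a=0$. ∎

## 7. Examples

Let $G$ be a discrete group with left regular representation $u$, and let $e_{g,h}$ be the matrix units on $\ell^2(G)$. Take $V=\sum_ge_{g,g}\otimes u_g$. Then $S=C_r^*(G)$, $\widehat S=c_0(G)$ and $\Delta(u_g)=u_g\otimes u_g$.

### 7.1. An injective coaction that violates (K1)

Let $G$ be a non-exact group; see [Os] for their existence. Then there are a $G$-algebra $C$ and an invariant ideal $C_0$ such that the kernel $J$ of the quotient map

$$\rho:A_1=C\rtimes_rG\longrightarrow A_2=(C/C_0)\rtimes_rG$$

is strictly larger than $C_0\rtimes_rG$. Give $A=A_1\oplus A_2$ the dual coaction $\delta(cu_g)=cu_g\otimes u_g$, which is injective.

Let $X=A\oplus(\ell^2(\mathbb N)\otimes A_2)$. Let $(a_1,a_2)\in A$ act by multiplication on the first summand and by $1\otimes\rho(a_1)$ on the second. Then $\sigma=\delta\oplus(\mathrm{id}\otimes\delta)$ is a coaction on $X$. The left action is injective, and $1\otimes\rho(a_1)$ is compact only when it is zero. So $J_X=J\oplus A_2$.

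Represent $A_1$ regularly on $L\otimes\ell^2(G)$. Compression by the isometry $\xi\otimes\varepsilon_g\mapsto\xi\otimes\varepsilon_g\otimes\varepsilon_g$, where $(\varepsilon_g)$ is the standard basis, gives a contraction $\kappa:A_1\otimes S\to A_1$. It sends $cu_g\otimes u_h$ to $cu_g$ if $g=h$, and to $0$ otherwise. Thus $\kappa\circ\delta=\mathrm{id}$.

The Fourier coefficients of elements of $J$ lie in $C_0$, so $\kappa(J\otimes S)\subseteq C_0\rtimes_rG$. Condition (K1) would therefore give $J=\kappa(\delta(J))\subseteq C_0\rtimes_rG$, which is false. So Kim's theorem does not apply here, whereas Theorem A does.

The entries of $\delta(J)$ also lie in $C_0\rtimes_rG$, so $[\delta(J)(1\otimes\mathbb K)]\ne J\otimes\mathbb K$. Since $J\oplus A_2$ is the kernel of the left action on the second summand, this is the failure mentioned in the introduction.

### 7.2. Without (H), the isomorphism can fail even under (K1)

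Let $G=\mathbb F_2$, $A_1=C^*(G)$ and $A_2=C_r^*(G)$, and let $\Lambda:A_1\to A_2$ be the quotient map. Put $A=A_1\oplus A_2$. Let $X=A_2$, as a right Hilbert $A$-module, with left action $\varphi(a_1,a_2)=\Lambda(a_1)$. The formula $g\mapsto g\otimes u_g$ on each summand defines a coaction $\delta$ on $A$, and $\sigma=\delta|_{A_2}$ is a coaction on $X$.

We have $\ker\varphi=\ker\Lambda\oplus A_2$. The algebra $C^*(\mathbb F_2)$ is primitive [Ch], so its nonzero ideal $\ker\Lambda$ is essential. Hence $J_X=0$, and (K1) holds trivially.

Since $X\otimes_AX=0$, the Fock module is $A_1\oplus(A_2\oplus X)$, and

$$\mathcal O_X=\mathcal T(X)=A_1\oplus M_2(A_2).$$

The induced coaction is $\delta$ on each entry. Each $A_i\rtimes\widehat S$ is the closed span of the matrix units $gh^{-1}\otimes e_{g,h}$, so it is isomorphic to $\mathbb K$. Thus

$$\mathcal O_X\rtimes_\zeta\widehat S\cong\mathbb K\oplus M_2(\mathbb K).$$

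On the other hand, $X\rtimes_\sigma\widehat S$ is the correspondence $\mathbb K$ over $\mathbb K\oplus\mathbb K$, with the first summand acting on the left and the second on the right. Its Katsura ideal is $\mathbb K\oplus0$, and

$$\mathcal O_{X\rtimes_\sigma\widehat S}\cong M_2(\mathbb K).$$

Exactly one of these two algebras is simple, so they are not isomorphic by any map.

By Fell's absorption principle, this coaction lifts to an injective nondegenerate coaction of $C^*(G)$. So the assertion about group coactions in [Kim, Remark 5.6] needs an additional hypothesis. By Theorem A, normality of the coaction suffices, and no invariance of $J_X$ is then needed.

### 7.3. Without (H), the induced coaction need not exist

In the previous example, replace $A_1$ by the C\*-algebra generated by the unitaries $v_g=u_g\oplus1$. Since $G$ is not amenable, this algebra is $C_r^*(G)\oplus\mathbb C$. Let $\Lambda$ be the first coordinate map, and let $\delta(v_g)=v_g\otimes u_g$.

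Now $J_X=C_r^*(G)\oplus0\subseteq A_1$. Let $f=0\oplus1\in A_1$. In $\mathcal O_X$ we have

$$k_0(f)=k_0(1_{A_1})-k_1(1)k_1(1)^*\neq0,\qquad k_0(v_g)k_0(f)=k_0(f).$$

If $\zeta$ existed, the first equation would give $\zeta(k_0(f))=k_0(f)\otimes1$. The second would then give $k_0(f)\otimes u_g=k_0(f)\otimes1$ for every $g\in G$, which is impossible.
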